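# Bayesian mixture models: consistency for the number of clusters under kernel misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The posterior number of clusters in Dirichlet process and Gibbs-type mixtures is inconsistent even when the kernel is correct. Mixtures of finite mixtures repair this, but their number of components typically diverges once the kernel is misspecified. We prove that both failures can be removed by raising the cluster sizes in the Chinese restaurant rule to a fixed power $r>1$. For data that need not come from any mixture, we identify the limiting values of the number of clusters through an entropy-penalized likelihood. With the usual Gaussian kernel and normal–inverse-Wishart base measure, the posterior recovers the number of separated sub-Gaussian components of unknown shapes as soon as $r$ exceeds an index of non-Gaussianity. The required separation does not depend on the dimension. A Student kernel handles arbitrary bounded densities with a finite moment of some positive order. For identifiable kernels and $r$ close to one, consistency holds without separation and survives small perturbations. For Gaussian location kernels, the threshold on $r$ is sharp and the order of the separation is optimal among all estimators.

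**Keywords:** Clustering; Misspecification; Posterior consistency; Powered Chinese restaurant process

## 1 Introduction

**Motivation.** A mixture model is often fitted in order to count subpopulations. The data $X_{1:n}=(X_1,\dots,X_n)$ are drawn independently from
$$P=\sum_{j=1}^{K_0}w_jP_j,\qquad w_j>0. \tag{1}$$
The analyst picks a family of kernels $f_\theta$, puts a prior on the partition of the sample, and reads $K_0$ off the posterior of the number of clusters $K_n$. The kernel is usually Gaussian, and the subpopulations $P_j$ usually are not. This article shows that, with a suitable prior on the partition, the method still recovers $K_0$.

**Priors on partitions.** Most priors in use have a product form and are projective, meaning compatible across sample sizes. These two properties characterize Gibbs-type priors (Gnedin and Pitman, 2006), which include the Dirichlet and Pitman–Yor processes and mixtures of finite mixtures (MFM). Product partition models (Hartigan, 1990) keep only the product form. We study one of them, the *powered Chinese restaurant process* of Lu, Li and Dunson (2018). It changes one line of the standard Gibbs sampler: a cluster with $m$ other members attracts an observation with weight $m^r$ instead of $m$. Its authors observed empirically that it reduces over-clustering. We know of no earlier consistency theorem for it.

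**Known asymptotic properties.** Miller and Harrison (2014) prove that $K_n$ is inconsistent in Dirichlet and Pitman–Yor mixtures. Alamichel, Bystrova, Arbel and Kon Kam King (2024) extend this to other Gibbs-type and multinomial processes, and close by raising the question of misspecified kernels. Ascolani (2026) shows that $K_n$ has order $\log n$ under a Dirichlet process with a large enough concentration parameter.

When the kernel is correct, consistency can be restored by an MFM (Nobile, 1994), by post-processing (Guha, Ho and Nguyen, 2021), or, for certain kernels, by a hyperprior (Ascolani et al., 2023). When it is wrong, Cai, Campbell and Broderick (2021) prove under general conditions that the MFM posterior on the number of components escapes to infinity. The reason is that extra components improve the log-likelihood by an amount of order $n$ and cost only order $\log n$.

Coarsening (Miller and Dunson, 2019) limits this effect by capping the effective sample size, so the posterior no longer concentrates. Li and Huggins (2024) and Li et al. (2026) obtain robust consistency outside the Bayesian framework, by comparing fitted components with the data through a discrepancy cutoff.

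A separate literature shows that entropy-type criteria select finitely many groups at the population level. It includes entropy-constrained quantization (György et al., 2003) and classification likelihoods (Baudry, 2015; Dumont, 2022); see also Rajkowski (2019) on the modal partition. Our population criterion is of this kind. A statement about the posterior of $K_n$ must in addition exclude clusters of every size between $1$ and $o(n)$.

**Contributions and outline.** Our results are summarized in Table 1.

- For general kernels and data distributions satisfying tail conditions, the posterior of $K_n$ concentrates almost surely on the orders of the maximizers of an explicit criterion (Theorem 1).
- Every regular identifiable finite mixture, however much its components overlap, has a neighbourhood of misspecified distributions on which the posterior is consistent, provided $r$ is close to one (Theorem 2).
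- For separated components, the misspecification need not be small (Theorem 3). Gaussian kernels handle sub-Gaussian shapes, with dimension-free conditions (Theorem 4 and Proposition 2). Student kernels handle heavy-tailed shapes (Theorem 5).
- For Gaussian location kernels, neither the threshold on $r$ nor the order of the separation can be improved (Proposition 3).

*Table 1. Consistency (✓) or inconsistency (✗) for $K_0$, under the conditions of each reference.*

| Prior | Correct kernel | Misspecified kernel |
|---|---|---|
| Dirichlet, Pitman–Yor and related processes | ✗ Miller and Harrison (2014); Alamichel et al. (2024) | ✗ Miller and Harrison (2014) |
| MFM | ✓ Nobile (1994); Guha et al. (2021) | ✗ Cai et al. (2021) |
| Powered Chinese restaurant process | **✓ Theorems 2 and 4** | **✓ Theorems 2–5** |

Section 2 describes the model. Section 3 states the general limit theorem, and Section 4 the consistency results. Section 5 discusses their scope. All proofs are in the appendices.

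## 2 Bayesian mixture models and partition priors

### 2.1 Partition-based mixture model

Let $f_\theta$, $\theta\in\Theta$, be densities with respect to a $\sigma$-finite measure $dx$, and let $H$ be a probability measure on $\Theta$. Fix $\alpha>0$ and $r>1$. The model for an unordered partition $A$ of $[n]=\{1,\dots,n\}$ is
$$p(A)\propto\prod_{B\in A}\alpha\,\Gamma(|B|)^r,\qquad \theta_B\overset{\rm iid}{\sim}H,\qquad X_i\mid A,(\theta_B)\overset{\rm ind}{\sim} f_{\theta_B}\quad(i\in B). \tag{2}$$
The number of clusters is $K_n=|A|$, and $r=1$ would give the Dirichlet process mixture. The prior is invariant under permutations of $[n]$. Its full conditionals are those of Lu et al. (2018), so their Gibbs sampler targets the posterior $\Pi(\cdot\mid X_{1:n})$ of (2).

### 2.2 Population criterion

A *configuration* is a finite or countable list of atoms $G=(v_z,\theta_z)_z$ with $v_z>0$ and $\sum_zv_z\le1$. We write $|G|$ for its length. A draw from the posterior defines the configuration $G_n=(|B|/n,\theta_B)_{B\in A}$. For a data distribution $P$, put
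$$g_G=\sum_zv_z^r f_{\theta_z},\qquad L(G)=\int\log g_G\,dP .$$
Let $\mathcal M$ be the set of maximizers of $L$, and let
$$\mathcal K_r(P)=\{|G|:G\in\mathcal M\}.$$

If $\sum_z v_z=1$, set $u_z=v_z^r/\sum_yv_y^r$ and $f_u=\sum_zu_zf_{\theta_z}$. Then
$$L(G)=\int\log f_u\,dP-r\log\sum_zu_z^{1/r}. \tag{3}$$
Thus $L$ is the ordinary mixture log-likelihood, penalized by $r-1$ times the Rényi entropy of order $1/r$ of the weights.

### 2.3 Gaussian and Student kernels

We apply the general theory to three models on $\mathbb R^d$.

- **(L)** The Gaussian kernel with unknown mean $\theta=\mu$ and covariance $\Sigma=I$, with a nondegenerate normal $H$.
- **(G)** The Gaussian kernel with unknown $\theta=(\mu,\Sigma)$, with a normal–inverse-Wishart $H$.
- **(T)** The Student kernel with fixed degrees of freedom $\nu>1$ and unknown location and scatter $\theta=(\mu,\Sigma)$, with the same $H$.

In (G) and (T), we always assume that $P$ has a bounded density.

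The metric $\varrho$ on $\Theta$ is Euclidean in (L). In (G) and (T), it is the affine-invariant metric of Calvo and Oller (1990), up to normalization:
$$\varrho(\theta,\theta')=\big\|\log\big(M_{\theta'}^{-1/2}M_\theta M_{\theta'}^{-1/2}\big)\big\|_F,\qquad M_\theta=\begin{pmatrix}\Sigma+\mu\mu^\top&\mu\\ \mu^\top&1\end{pmatrix}.$$

### 2.4 Posterior consistency

Throughout, $X_1,X_2,\dots$ are independent with law $P$, and $r,\alpha,H$ do not depend on $n$. We call the posterior *consistent* for $K_0$ if $\Pi(K_n=K_0\mid X_{1:n})\to1$ almost surely.

For a finite configuration $G=(v_j,\theta_j)_{j\le k}$ and $0<\delta<\min_jv_j$, let $\mathcal N(G,\delta)$ be the set of configurations having $k$ distinct entries $(v_j',\theta_j')$ with $|v_j'-v_j|<\delta$ and $\varrho(\theta_j',\theta_j)<\delta$.

## 3 Convergence results

In this section $P$ need not be a mixture.

### 3.1 Limit theorem

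**Condition 1.** The metric space $(\Theta,\varrho)$ is separable and locally compact, and $H$ has full support. For each $x$, the map $\theta\mapsto f_\theta(x)$ is positive and continuous. For each compact $C\subset\Theta$,
$$\sup_{x}\sup_{\theta\in C}f_\theta(x)<\infty,\qquad \int\sup_{\theta\in C}|\log f_\theta|\,dP<\infty .$$

The other two conditions use a summability device in the manner of Walker (2004). Given a positive function $q$, call a Borel set $T\subset\Theta$ *$(q,\eta,\Lambda)$-bounded* if it is covered by countably many Borel sets $T_i$ such that
$$\sum_iH(T_i)^\eta<\infty,\qquad \int\Big(\sup_{\theta\in T_i}f_\theta/q\Big)^\eta dP\le\Lambda\quad\text{for all }i .$$

**Condition 2.** There is $\eta\in(1/r,1]$ such that, for every $\Lambda>0$, the complement of some compact set is $(1,\eta,\Lambda)$-bounded.

**Condition 3.** For each $G\in\mathcal M$, there are $\eta\in(1/r,1]$, $\Lambda<\infty$, and relatively compact neighbourhoods $U_1,\dots,U_J$ of the parameters of finitely many atoms of $G$, such that $\Theta$ is $(q,\eta,\Lambda)$-bounded for $q=\max_j\inf_{\theta\in U_j}f_\theta$.

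Condition 2 is automatic when $\Theta$ is compact. Condition 3 limits the tails of $P$ relative to those of the fitted kernels. Proposition 3 shows that such a limit is needed.

**Theorem 1.** *Under Conditions 1 and 2, $\mathcal M$ is nonempty and the following hold.*

*(a) For every integer $k\le\inf\mathcal K_r(P)$, $\Pi(K_n\ge k\mid X_{1:n})\to1$ almost surely.*

*(b) Under Condition 3, $\mathcal K_r(P)$ is a finite set of integers and, for some $c>0$,*
$$\Pi\big(K_n\notin\mathcal K_r(P)\mid X_{1:n}\big)=O(n^{-c})\quad\text{almost surely.}$$
*Moreover, for every $\delta>0$, the posterior probability that the atoms of $G_n$ match those of some $G\in\mathcal M$ one to one, within $\delta$ in weight and parameter, tends to one almost surely.*

*(c) Under Condition 3, for every $D\ge1$ there is $\varepsilon>0$ such that each probability measure $P'\le DP$ with $\|P'-P\|_{\rm TV}\le\varepsilon$ satisfies Conditions 1–3, and $\mathcal K_r(P')\subset\mathcal K_r(P)$.*

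The proof is in Appendix A. A law of large numbers, as in Berk (1966), locates the large clusters. For the remaining ones, note that there are at most $n^m/m!$ candidate clusters of size $m$, and that each has prior odds of about $(m!/n^m)^r$. The likelihood ratio of a candidate can have infinite mean, so we bound a moment of order $\eta$ instead. The resulting series is small when $r\eta>1$.

### 3.2 Convergence for Gaussian and Student mixtures

**Proposition 1.** *In models (L), (G) and (T), Conditions 1–3 hold for every $r>1$ when $P$ has bounded support.*

So in the standard Gaussian model, the posterior number of clusters stays bounded for every bounded density with bounded support, however far it is from a finite mixture. Lemma 5 treats unbounded supports.

## 4 Consistency results

By Theorem 1, it remains to show that $\mathcal K_r(P)=\{K_0\}$. We do so first for overlapping components under small misspecification, then for separated components under large misspecification. The proofs are in Appendix C.

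### 4.1 Overlapping components

Let $P_0$ have density $f_0=\sum_{j\le K_0}w_jf_{\theta_j^0}$, with distinct parameters $\theta_j^0$.

**Condition 4.** The set $\Theta$ is a compact subset of a Euclidean space, and Condition 1 holds for $P_0$. In addition:

1. $\sum_jw_j\delta_{\theta_j^0}$ is the only mixing measure on $\Theta$ with mixture density $f_0$.
2. The map $\theta\mapsto f_\theta(x)$ is continuously differentiable on open balls $U_j\subset\Theta$ centred at the $\theta_j^0$. The functions $f_{\theta_j^0}$ and their first partial derivatives in $\theta$ are linearly independent, as functions defined almost everywhere.
3. $\int(1+\Psi)\sup_\theta f_\theta\,dx<\infty$, where $\Psi=\max_j\sup_{\theta,\theta'\in U_j}|\nabla_\theta f_\theta|/f_{\theta'}$.

Gaussian and Student location kernels and the Poisson kernel satisfy these requirements.

**Theorem 2 (No separation).** *Under Condition 4, there is $r_0>1$ with the following property. For every $r\in(1,r_0)$ and $D\ge1$, there is $\varepsilon>0$ such that the posterior is consistent for $K_0$ at every $P\le DP_0$ with $\|P-P_0\|_{\rm TV}\le\varepsilon$.*

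For example, the theorem applies with $D=2$ when the components of a Gaussian location mixture are replaced by slightly skewed skew-normals.

The dependence of $r_0$ on $P_0$ is unavoidable. With a Student location kernel, each of these neighbourhoods contains mixtures of order $K_0+1$. No procedure can therefore be robust in this sense and also consistent at all finite mixtures.

### 4.2 Separated components

We return to (1) with arbitrary laws $P_j$, and write $w_*=\min_jw_j$.

**Condition 5.** There are $\theta_j^0\in\Theta$, $\eta\in(1/r,1]$, $\varrho_0>0$ and a nondecreasing function $\omega\ge0$ with $\omega(\varrho_0)>0$ such that, for all $j$ and $\theta$,
$$\int(f_\theta/f_{\theta_j^0})^\eta\,dP_j\le e^{-\omega(\varrho(\theta,\theta_j^0))}, \tag{4}$$
$$\int(f_\theta/f_{\theta'})^\eta\,dP_j\le2\qquad\text{whenever }\varrho(\theta',\theta_j^0)\le\varrho_0 . \tag{5}$$

Inequality (4) is a strict form of the *central condition* of van Erven et al. (2015). There, $\eta$ is a learning rate applied to the likelihood. Here the likelihood is left intact, and $1/\eta$ sets the power in the prior. Put $\Delta=\min_{i\ne j}\varrho(\theta_i^0,\theta_j^0)$. Conditions on $\Delta$ are void when $K_0=1$.

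**Theorem 3 (General kernels).** *Assume Conditions 1, 2 and 5. There is a constant $C$, depending only on $r\eta$ and $\omega(\varrho_0)$, such that*
$$\omega(\Delta/2)\ge C\log(2/w_*)$$
*implies $\mathcal K_r(P)=\{K_0\}$. The atoms of each maximizer can be labelled so that $\varrho(\theta_j,\theta_j^0)\le\varrho_0$ and $v_j\ge w_j/4$. If Condition 3 also holds, the posterior is consistent for $K_0$.*

The separation does not grow with $n$, and the components may all have full support. The proof shows that one atom carries almost all the weight near each $\theta_j^0$. Any further atom is then so light that deleting it would increase $L$.

### 4.3 Gaussian kernels

For a law $Q$, let $\theta(Q)$ be its mean in model (L), and its mean and covariance in model (G). Its *index of non-Gaussianity* $\kappa(Q)$ is the smallest $\kappa\ge1$ such that
$$\int\big(f_\theta/f_{\theta(Q)}\big)^{1/\kappa}dQ\le1\quad\text{for all }\theta, \tag{6}$$
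with $\kappa(Q)=\infty$ if there is none. We take $\theta_j^0=\theta(P_j)$.

**Theorem 4 (Gaussian kernels).** *Suppose that $\kappa(P_j)\le\kappa<r$ for all $j$. The posterior is consistent for $K_0$ in each of the following cases.*

*(a) Model (L), with $\Delta^2\ge C\kappa\log(2/w_*)$, where $C$ depends only on $r/\kappa$.*

*(b) Model (G), with $\Delta\ge C\log(2/w_*)$, where $C$ depends only on $r$ and $\kappa$.*

In (b), it suffices that for each pair $i\ne j$, one of the two Kullback–Leibler divergences between $f_{\theta_i^0}$ and $f_{\theta_j^0}$ is at least $(2/w_*)^C$. Components may therefore be separated by their covariances alone. Apart from the choice of $r$, the prior uses no information about the shapes, scales, weights or number of the components.

**Proposition 2 (Size of the index).**

*(a) In model (L), $\kappa(Q)\le\max(1,\sigma^2)$ if $\int e^{\langle a,x-\theta(Q)\rangle}dQ\le e^{\sigma^2|a|^2/2}$ for all $a$.*

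*(b) In model (G), $\kappa$ is affine invariant, equals one for Gaussian laws, and is finite for every sub-Gaussian law with a bounded density.*

*(c) In model (G), let $Q$ have mean zero and covariance $I$. Suppose that it satisfies Talagrand's inequality $W_2(Q',Q)^2\le2c\,\mathrm{KL}(Q'\|Q)$ for all $Q'$. Suppose also that, for some $b\ge1$ and every $k$, its $k$-dimensional orthogonal projections have densities at most $b^k$. Then*
$$\kappa(Q)\le1+c\,\{3+4\log(2\pi eb^2)\}.$$

In particular, every affine image of a density $e^{-V}$ with $I\preceq\nabla^2V\preceq cI$ has index $O(c\log(2c))$ in all dimensions (Appendix B). This includes the multivariate skew-normal with skewness vector $a$, for which $c=1+|a|^2$.

**Proposition 3 (Sharpness).** *Consider model (L), with $r>1$.*

*(a) Let $P=N(0,\sigma^2I)$. If $r>\sigma^2$, the posterior is consistent for $K_0=1$. If $r<\sigma^2$, then $\Pi(K_n\ge k\mid X_{1:n})\to1$ almost surely for every $k$.*

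*(b) For every $\kappa\ge1$ and $w\le1/2$, some law has two representations (1) with components of index at most $\kappa$. One has $K_0=1$. The other has $K_0=2$, $w_*=w$ and $\Delta^2=\kappa\log(1/w)$. Hence no estimator is consistent under this separation.*

### 4.4 Student kernels

Heavier tails call for a heavier kernel. In model (T), let $\theta(Q)$ maximize $\int\log f_\theta\,dQ$, and again take $\theta_j^0=\theta(P_j)$.

**Theorem 5 (Student kernels).** *Let $Q_1,\dots,Q_{K_0}$ be any laws on $\mathbb R^d$ with bounded densities and a finite moment of some positive order. There is $r_0$ such that, for all $r>r_0$ and all weights $w_j$, the following holds for some $\Delta_0$. If each $P_j$ is an invertible affine image of $Q_j$ and $\Delta\ge\Delta_0$, then the posterior in model (T) is consistent for $K_0$.*

Laplace, gamma with shape at least one, lognormal, skew-$t$ and Cauchy shapes are all allowed, in any combination.

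## 5 Discussion

The negative results for Gibbs-type priors and MFMs do not extend to all partition-based mixtures. For $r>1$, a cluster of relative size $v$ incurs an extra penalty of order $nv\log(1/v)$. This is on the same scale as the gain from fitting a misspecified shape more closely, and the index $\kappa$ gives a level of $r$ above which the penalty prevails.

The remedy has costs. The prior is not projective, and the limiting parameters maximize (3), so they are generally biased when components overlap. The power $r$ must also be chosen: increasing it tolerates more misspecification but merges more components.

Our conditions in Theorem 4 are dimension-free, but we have not bounded the sample size at which the limit sets in. The constants are not optimized, and we do not claim that the separation is optimal when covariances are unknown. Theorem 2 does not cover model (G), whose general mixing measures are not identifiable.

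## References

- Alamichel, L., Bystrova, D., Arbel, J. and Kon Kam King, G. (2024). Bayesian mixture models (in)consistency for the number of clusters. *Scand. J. Statist.* 51. arXiv:2210.14201.
- Ascolani, F. (2026). Posterior concentration and adaptation of the mixing measure in Dirichlet process mixtures. arXiv:2606.29109.
- Ascolani, F., Lijoi, A., Rebaudo, G. and Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika* 110.
- Baudry, J.-P. (2015). Estimation and model selection for model-based clustering with the conditional classification likelihood. *Electron. J. Statist.* 9.
- Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. *Ann. Math. Statist.* 37.
- Bhatia, R. (2007). *Positive Definite Matrices*. Princeton University Press.
- Cai, D., Campbell, T. and Broderick, T. (2021). Finite mixture models do not reliably learn the number of components. *ICML*.
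- Calvo, M. and Oller, J. M. (1990). A distance between multivariate normal distributions based in an embedding into the Siegel group. *J. Multivariate Anal.* 35.
- Dumont, T. (2022). Adaptative clustering by minimization of the mixing entropy criterion. arXiv:2203.11517.
- Gelbrich, M. (1990). On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces. *Math. Nachr.* 147.
- Gnedin, A. and Pitman, J. (2006). Exchangeable Gibbs partitions and Stirling triangles. *J. Math. Sci.* 138.
- Guha, A., Ho, N. and Nguyen, X. (2021). On posterior contraction of parameters and interpretability in Bayesian mixture modeling. *Bernoulli* 27.
- György, A., Linder, T., Chou, P. A. and Betts, B. J. (2003). Do optimal entropy-constrained quantizers have a finite or infinite number of codewords? *IEEE Trans. Inform. Theory* 49.
- Hartigan, J. A. (1990). Partition models. *Comm. Statist. Theory Methods* 19.
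- Kearns, M. and Saul, L. (1998). Large deviation methods for approximate probabilistic inference. *UAI*.
- Kent, J. T. and Tyler, D. E. (1991). Redescending M-estimates of multivariate location and scatter. *Ann. Statist.* 19.
- Li, J. and Huggins, J. H. (2024). Structurally aware robust model selection for mixtures. arXiv:2403.00687.
- Li, J., Nguyen, N., Lai, M., Paschalidis, I. C. and Huggins, J. H. (2026). Robust model selection for discovery of latent mechanistic processes. arXiv:2602.22062.
- Lu, J., Li, M. and Dunson, D. (2018). Reducing over-clustering via the powered Chinese restaurant process. arXiv:1802.05392.
- Miller, J. W. and Dunson, D. B. (2019). Robust Bayesian inference via coarsening. *J. Amer. Statist. Assoc.* 114.
- Miller, J. W. and Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *J. Mach. Learn. Res.* 15.
- Nobile, A. (1994). *Bayesian Analysis of Finite Mixture Distributions*. PhD thesis, Carnegie Mellon University.
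- Otto, F. and Villani, C. (2000). Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. *J. Funct. Anal.* 173.
- Rajkowski, Ł. (2019). Analysis of the maximal a posteriori partition in the Gaussian Dirichlet process mixture model. *Bayesian Anal.* 14.
- van Erven, T., Grünwald, P. D., Mehta, N. A., Reid, M. D. and Williamson, R. C. (2015). Fast rates in statistical and online learning. *J. Mach. Learn. Res.* 16.
- Walker, S. (2004). New approaches to Bayesian consistency. *Ann. Statist.* 32.

## A Proofs of the results of Section 3

We repeatedly use that, for $0<\eta\le1$ and nonnegative arguments,
$$\Big(\sum_ia_i\Big)^\eta\le\sum_ia_i^\eta,\qquad \log(1+a)\le a^\eta/\eta . \tag{7}$$
Conditions 1 and 2 are assumed in Lemmas 1–4.

Let $\bar\Theta=\Theta\cup\{\infty\}$ be the one-point compactification, with $f_\infty=0$. Let $\mathcal S$ be the set of sequences $(v_z,\theta_z)_{z\ge1}$ in $[0,1]\times\bar\Theta$ with $v_1\ge v_2\ge\cdots$ and $\sum_z v_z\le1$. It is compact in the product topology. Each point of $\mathcal S$ represents a configuration, obtained by dropping the entries with $v_z=0$ or $\theta_z=\infty$, and every configuration is represented. The sets $\mathcal N(G,\delta)$ are open in $\mathcal S$.

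Write $L^*=\sup L$ and $L_\varepsilon(G)=\int\log(g_G+\varepsilon)\,dP$.

**Lemma 1.** *The value $L^*$ is finite, $\mathcal M$ is nonempty and compact in $\mathcal S$, and maximizers have total weight one. Every open set containing $\mathcal M$ contains $\{L_\varepsilon\ge L^*-\varepsilon\}$ for some $\varepsilon>0$.*

*Proof.* Take $\eta$ from Condition 2. The map $\theta\mapsto f_\theta$ is continuous on $\bar\Theta$ for the metric $\int|f-f'|^\eta dP$, by bounded convergence at points of $\Theta$ and by Condition 2 at $\infty$. In particular $s=\sup_\theta\int f_\theta^\eta dP<\infty$. Since $v_z\le1/z$,
$$\int\Big(\sum_{z>J}v_z^rf_{\theta_z}\Big)^\eta dP\le s\sum_{z>J}v_z^{r\eta}\le sJ^{1-r\eta}.$$
Hence $G\mapsto g_G$ is continuous on $\mathcal S$ for the same metric, and $\int g_G^\eta dP\le s$. Jensen's inequality gives $L^*<\infty$, and Condition 1 gives $L^*>-\infty$.

By (7), $|L_\varepsilon(G)-L_\varepsilon(G')|\le\eta^{-1}\varepsilon^{-\eta}\int|g_G-g_{G'}|^\eta dP$, so $L_\varepsilon$ is continuous. The sets $\{L_\varepsilon\ge L^*-\varepsilon\}$ are therefore compact and nonempty. By monotone convergence they decrease to $\mathcal M$ as $\varepsilon\downarrow0$, which proves the topological claims. Finally, if the total weight is below one, normalizing it increases $L$. ∎

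**Lemma 2 (Deleting an atom).** *Let $G\in\mathcal M$ have at least two atoms, and put $g_{-z}=g_G-v_z^rf_{\theta_z}$. For every atom $z$ and every $\eta\in(1/r,1]$,*
$$v_z^{r\eta-1}\int(f_{\theta_z}/g_{-z})^\eta\,dP\ge r\eta>1 .$$

*Proof.* Delete atom $z$ and divide the other weights by $1-v_z$. Optimality and (7) give
$$0\le\int\log\Big(1+\frac{v_z^rf_{\theta_z}}{g_{-z}}\Big)dP+r\log(1-v_z)\le\frac{v_z^{r\eta}}{\eta}\int\Big(\frac{f_{\theta_z}}{g_{-z}}\Big)^\eta dP-rv_z .\qquad∎$$

We now turn to the posterior. It equals $Z_n^{-1}\prod_{B\in A}W_n(B,d\theta_B)$, where $Z_n$ is the normalizing constant and
$$W_n(B,d\theta)=\alpha\,\Gamma(|B|)^r(e/n)^{r|B|}\prod_{i\in B}f_\theta(X_i)\,H(d\theta).$$

**Lemma 3 (Small clusters).** *Let $T$ be $(q,\eta,\Lambda)$-bounded, with $\eta\le1$ and $\gamma=r\eta-1>0$. If $4e^r\Lambda(2\tau)^\gamma\le1$, then almost surely*
$$R_n:=\sum_{B\subset[n],\ 1\le|B|\le\tau n}\frac{W_n(B,T)}{\prod_{i\in B}q(X_i)}=O(n^{-\gamma/2}).$$

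*Proof.* By (7) and independence,
$$\mathbb E\Big(\int_T\prod_{i\in B}\frac{f_\theta(X_i)}{q(X_i)}H(d\theta)\Big)^\eta\le\Lambda^{|B|}\sum_lH(T_l)^\eta .$$
For $N\le n\le2N$, we have $R_n\le\tilde R_N$, where $\tilde R_N$ uses $W_N$ and sums over $B\subset[2N]$ with $1\le|B|\le2\tau N$. Using (7) again and $\Gamma(m)\le m!\le m^m$,
$$\mathbb E\tilde R_N^\eta\le C\sum_{1\le m\le2\tau N}\frac{(2N)^m}{m!}(m!)^{r\eta}\Big(\frac eN\Big)^{r\eta m}\Lambda^m\le C\sum_{1\le m\le2\tau N}\big\{2e^r\Lambda(m/N)^\gamma\big\}^m .$$
Each quantity in braces is at most $1/2$. The sum is thus at most $2e^r\Lambda N^{-\gamma}\sum_mm^\gamma2^{1-m}=O(N^{-\gamma})$. Markov's inequality and the Borel–Cantelli lemma along $N=2^l$ give $\tilde R_N^\eta\le N^{-\gamma/2}$ eventually. ∎

**Lemma 4 (Large clusters).** *For each $\varepsilon>0$ there are a compact set $C$ and $\tau>0$ with the following property. Let $\hat G_n$ consist of the atoms of $G_n$ with weight above $\tau$ and parameter in $C$. Almost surely, for large $n$,*
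$$\Pi\big(L_\varepsilon(\hat G_n)<L^*-\varepsilon\mid X_{1:n}\big)\le e^{-n\varepsilon/2}.$$

*Proof.* We first bound $Z_n$ from below. Take a finite configuration $G=(v_j,\theta_j)_{j\le k}$ and relatively compact neighbourhoods $U_j$ of the $\theta_j$. Each labelling of $[n]$ by $[k]$, with counts $n_j$, induces a partition, and each partition arises at most $k!$ times. We have $\Gamma(m)\ge(m/e)^m/n$ for $m\le n$, and $\prod_j(n_j/n)^{n_j}\ge\prod_jv_j^{n_j}$. Summing over labellings gives, for some $c>0$,
$$Z_n\ge c\,n^{-rk}\prod_{i=1}^n\sum_{j\le k}v_j^r\inf_{\theta\in U_j}f_\theta(X_i).$$
Apply the strong law, shrink the $U_j$, and let $G$ run through the truncations of a maximizer. Monotone convergence yields $\liminf n^{-1}\log Z_n\ge L^*$ almost surely.

For the numerator, use Condition 2 to choose $C$ so that Lemma 3 applies to $\Theta\setminus C$ with $q\equiv\varepsilon$ and size threshold $1$. Since the kernel is bounded on $C$, we can then choose $\tau$ so that Lemma 3 applies to $C$ with $q\equiv\varepsilon$. Call the two sums $R_n'$ and $R_n''$.

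Call a cluster *minor* if it is not counted in $\hat G_n$. For large $n$ and every $S\subset[n]$, the total weight of the partitions of $S$ into minor clusters is at most $\varepsilon^{|S|}\exp(R_n'+R_n'')\le2\varepsilon^{|S|}$.

For the other clusters, use $\Gamma(m)^r(e/n)^{rm}\le e^r(m/n)^{rm}$. Fix their number $k\le1/\tau$, sizes $n_j$ and parameters $\theta_j$, and put $G=(n_j/n,\theta_j)_{j\le k}$. The sum over all allocations of the observations is at most
$$2(\alpha e^r)^k\prod_{i=1}^n\{g_G(X_i)+\varepsilon\}.$$
The functions $\log(g_G+\varepsilon)$ are uniformly bounded and depend continuously on $G$ in the compact set $([0,1]\times C)^k$. By the uniform law of large numbers, the product equals $\exp\{nL_\varepsilon(G)+o(n)\}$ uniformly in $G$.

There are polynomially many choices of sizes, and the parameters are integrated against a probability measure. The event in the lemma therefore has unnormalized weight at most $\exp\{n(L^*-\varepsilon)+o(n)\}$. Dividing by $Z_n$ finishes the proof. ∎

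**Proof of Theorem 1.** (a) The set $\{G:|G|\ge k\}$ is open in $\mathcal S$ and contains $\mathcal M$. Since $K_n\ge|\hat G_n|$, Lemmas 1 and 4 give the claim.

(b) Fix $D\ge1$, for later use in (c). Let $G\in\mathcal M$, take $U_j,q,\eta,\Lambda$ from Condition 3, and put $\gamma=r\eta-1$. For each atom $z$ other than the $J$ designated ones, $g_{-z}$ is at least a fixed multiple of $q$. Lemma 2 then bounds $v_z$ from below, so $k=|G|<\infty$.

Put $a=\frac12\min_zv_z$. Choose $\delta_G$ so small that the $\delta_G$-balls around the designated parameters lie in the $U_j$, and that $\tau=k\delta_G$ satisfies
$$\tau<a,\qquad 4e^rD\Lambda a^{-r\eta}(2\tau)^\gamma\le1 . \tag{8}$$
Each configuration in $\mathcal N(G,\delta_G)$ has $k$ *heavy* atoms, with weights above $a$, and the pointwise maximum of their kernels is at least $q$. Its other atoms, called *light*, have total weight below $\tau$. We claim that
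$$\text{a maximizer for any }P'\le DP\text{ that lies in }\mathcal N(G,\delta_G)\text{ has exactly }k\text{ atoms.} \tag{9}$$
Indeed, a light atom would have $g_{-z}\ge a^rq$. Lemma 2 would give $\tau^\gamma D\Lambda a^{-r\eta}>1$, contradicting (8).

We next exclude light clusters from the posterior. Fix $B$, and consider the states in which $G_n\in\mathcal N(G,\delta_G)$ and $B$ is a light cluster. Remove $B$ and insert its elements into the remaining clusters in all possible ways. Inserting $i$ into a cluster of size $m$ and parameter $\theta$ multiplies the weight by $(em/n)^rf_\theta(X_i)$. The sum of these factors over all destinations is at least $a^rq(X_i)$.

Each resulting state determines both its restriction to $[n]\setminus B$ and the insertions. The resulting states thus have total weight at most $Z_n$, and so
$$\Pi\big(G_n\in\mathcal N(G,\delta_G),\ B\text{ is a light cluster}\mid X_{1:n}\big)\le\frac{W_n(B,\Theta)}{\prod_{i\in B}a^rq(X_i)} .$$
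The set $\Theta$ is $(a^rq,\eta,\Lambda a^{-r\eta})$-bounded. Summing over $B$ and applying Lemma 3 with (8) gives
$$\Pi\big(G_n\in\mathcal N(G,\delta_G),\ K_n\ne k\mid X_{1:n}\big)=O(n^{-\gamma/2})\quad\text{almost surely.} \tag{10}$$

Finitely many sets $\mathcal N(G,\delta_G)$ cover $\mathcal M$. Let $\mathcal O$ be their union. By (9), $\mathcal K_r(P)$ is finite. By Lemma 1, $\mathcal O\supset\{L_\varepsilon\ge L^*-\varepsilon\}$ for some $\varepsilon$. Since $\hat G_n\in\mathcal O$ implies $G_n\in\mathcal O$, Lemma 4 shows that $\Pi(G_n\notin\mathcal O\mid X_{1:n})$ is exponentially small. Together with (10), this proves the rate. Taking all $\delta_G\le\delta$ proves the matching statement.

(c) Conditions 1 and 2 pass to every $P'\le DP$. Let $P'\to P$ in total variation under this constraint, so that $dP'/dP\to1$ in $L^2(P)$. Keep $\varepsilon$ and $\mathcal O$ from (b).

The functions $\log(g_G+\varepsilon)$ are bounded in $L^2(P)$, because $\int g_G^\eta dP$ is bounded for the $\eta$ of Condition 2. Hence their integrals under $P'$ converge to $L_\varepsilon(G)$ uniformly in $G$. For a fixed $G^*\in\mathcal M$, dominated convergence gives $\int\log g_{G^*}dP'\to L^*$.

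It follows that, for $P'$ close enough to $P$, every maximizer $G'$ for $P'$ satisfies $L_\varepsilon(G')\ge L^*-\varepsilon$. It therefore lies in one of the sets $\mathcal N(G,\delta_G)$ forming $\mathcal O$. By (9), $|G'|=|G|$. Condition 3 holds for $G'$ with the same $U_j$ and $\eta$, and with $D\Lambda$ in place of $\Lambda$. ∎

**Lemma 5.** *Assume $\int e^{t|x|^2}dP<\infty$ for some $t>0$ in models (L) and (G), and $\int\log(1+|x|)\,dP<\infty$ in model (T). Then Conditions 1 and 2 hold. Condition 3 holds if, for each $G\in\mathcal M$, the maximum $\bar g$ of the kernels of finitely many of its atoms satisfies*
$$\sup_\theta\int(f_\theta/\bar g)^\eta\,dP<\infty \tag{11}$$
*for some $\eta\in(1/r,1]$, and if, in model (T), $\int|x|^{(\nu+d)\eta}dP<\infty$.*

*Proof.* Condition 1 is immediate. Write $\lambda_-$ and $\lambda_+$ for the smallest and largest eigenvalues of $\Sigma$.

*Step 1: covering.* We show that, for all $\varepsilon,\eta>0$, $\Theta$ is covered by sets $T_i$ on which the kernels have sup-norm diameter at most $\varepsilon$, with $\sum_i H(T_i)^\eta<\infty$.

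Let $\mu_0$ be the location parameter of $H$. The variable $s(\theta)=\operatorname{tr}\Sigma^{-1}+|\Sigma^{-1/2}(\mu-\mu_0)|^2$ has an exponential tail under $H$. On the shell $\{m-1<s\le m\}$, we have $\lambda_-\ge1/m$ and $\|f_\theta\|_\infty\le Cm^{(d-1)/2}\lambda_+^{-1/2}$.

The parameters in the shell with $\|f_\theta\|_\infty\le\varepsilon$ form one set. For the others, $\lambda_+$ and $|\mu|$ are bounded by a polynomial in $m$. On the convex set $\{\Sigma\succeq I/m\}$, the map $\theta\mapsto f_\theta$ is Lipschitz from the Euclidean norm to the sup norm, with a constant polynomial in $m$. So polynomially many sets cover the shell, and the series converges.

*Step 2: Condition 2.* As $\theta$ leaves every compact set, $f_\theta\to0$ in $P$-probability. Along a subsequence, one of three cases occurs.

- If $\lambda_-\to0$, then $f_\theta\to0$ uniformly outside a slab of any fixed width. Thin slabs have uniformly small probability, since $P$ has a bounded density.
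- If $\lambda_-$ stays bounded below and $\lambda_+\to\infty$, then $f_\theta\to0$ uniformly.
- If $\Sigma$ stays in a compact set and $|\mu|\to\infty$, then $f_\theta\to0$ pointwise.

Since $\int f_\theta\,dP$ is bounded in $\theta$, it follows that $\int f_\theta^\eta dP\to0$ for $\eta\in(1/r,1)$. Intersect the sets of Step 1 with the complement of a large compact set, and pick $\theta_i$ in each intersection $T_i'$. The bound $\int(\sup_{T_i'}f_\theta)^\eta dP\le\int f_{\theta_i}^\eta dP+\varepsilon^\eta$ gives Condition 2.

*Step 3: Condition 3.* By Step 1 with $\varepsilon=1$, it suffices to find $\eta'\in(1/r,\eta]$ and neighbourhoods for which
$$\sup_\theta\int\{(1+f_\theta)/q\}^{\eta'}dP<\infty . \tag{12}$$
In (T), $q\ge c\,\bar g\ge c'(1+|x|)^{-(\nu+d)}$, so $\eta'=\eta$ works.

In (L) and (G), fix $\delta>0$. Small neighbourhoods give $q\ge\bar g\,e^{-\delta(1+|x|^2)}$. Averaging (11) over $\Sigma=I$ and $\mu\sim N(0,s^2I)$, with $s$ large, shows that $\int\bar g^{-\eta}e^{-\delta|x|^2}dP<\infty$. Therefore
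$$\sup_\theta\int\{(1+f_\theta)/q\}^\eta e^{-2\delta|x|^2}dP<\infty .$$
For any $\eta'\in(1/r,\eta)$, Hölder's inequality and the moment assumption give (12) once $\delta$ is small enough. ∎

**Proof of Proposition 1.** Each kernel is bounded below on the support of $P$, and $\sup_\theta\int f_\theta\,dP<\infty$. So (11) holds with $\eta=1$, and Lemma 5 applies. ∎

## B Details on the results of Section 4

We collect the standard facts used in Appendix C.

**Variational formula.** For a continuous function $h$ and a law $Q$ on $\mathbb R^d$, the Donsker–Varadhan formula states that
$$\log\int e^h\,dQ=\sup_{Q'}\Big\{\int h\,dQ'-\mathrm{KL}(Q'\|Q)\Big\}. \tag{13}$$
The supremum may be restricted to laws $Q'$ with bounded support and bounded density with respect to $Q$, and we do so below.

In model (G), let $N$ be the Gaussian with the mean and covariance of $Q'$. Since log-ratios of Gaussian densities are quadratic,
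$$\int\log(f_\theta/f_{\theta'})\,dQ'=\mathrm{KL}(N\|f_{\theta'})-\mathrm{KL}(N\|f_\theta). \tag{14}$$
Maximizing over $\theta$ shows that (6) is equivalent to
$$\mathrm{KL}(N\|f_{\theta(Q)})\le\kappa\,\mathrm{KL}(Q'\|Q)\quad\text{for all }Q'. \tag{15}$$

**The metric $\varrho$.** The formula for $\varrho$ defines a congruence-invariant metric on positive definite matrices (Bhatia, 2007, Chapter 6). Affine maps act on $M_\theta$ by congruence.

If $e^{x_i}$ are the eigenvalues of $M_{\theta'}^{-1}M_\theta$, then $\varrho^2=\sum_ix_i^2$. For Gaussian kernels, $2\,\mathrm{KL}(f_\theta\|f_{\theta'})=\sum_i(e^{x_i}-1-x_i)$. Since $(e^x-1-x)/x^2$ is increasing and $|x_i|\le\varrho$,
$$\psi(\varrho)\le2\,\mathrm{KL}(f_\theta\|f_{\theta'})\le e^{\varrho},\qquad\psi(s):=e^{-s}-1+s . \tag{16}$$
On $[0,\infty)$, $\psi$ is convex and increasing, and $\psi(s)\ge s-1$. The upper bound in (16) justifies the remark after Theorem 4.

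**Two-sided curvature.** Let the density be $e^{-V}$ with $I\preceq\nabla^2V\preceq cI$. By the Cramér–Rao and Brascamp–Lieb inequalities, its covariance lies between $c^{-1}I$ and $I$. After standardization, the Hessian of the potential lies between $c^{-1}I$ and $cI$.

The lower bound gives Talagrand's inequality with constant $c$ (Otto and Villani, 2000). The upper bound passes to the potentials of the marginals, whose densities in dimension $k$ are then at most $(c/2\pi)^{k/2}$. So Proposition 2(c) applies with $b=\sqrt c$.

**Bernoulli variables.** A Bernoulli variable with mean $w\le1/2$ is sub-Gaussian with variance proxy $(1-2w)/\{2\log((1-w)/w)\}$, read as $1/4$ at $w=1/2$ (Kearns and Saul, 1998). This is at most $1/\log(1/w)$.

## C Proofs of the results of Section 4

**Proof of Theorem 2.** Take $P=P_0$. Condition 2 holds because $\Theta$ is compact. Consider any sequence $r\downarrow1$ and corresponding maximizers $G$. We show that eventually $G$ has exactly $K_0$ atoms, one in each $U_j$.

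This suffices. With $q=\max_j\inf_{U_j}f_\theta$, we have $f_0/q\le C(1+\Psi)$. Condition 3 then holds with $\eta=1$ and a single covering set, and Theorem 1(b) and (c) finish the proof.

*Step 1: one dominant atom per component.* Put $t=r-1$ and $S(u)=\sum_zu_z^{1/r}\ge1$, with $u$ as in (3). Comparing with the true weights and parameters gives
$$\mathrm{KL}(f_0\|f_u)+r\log S(u)\le r\log S(w)\le t\log K_0 . \tag{17}$$
Hence $f_u\to f_0$ in $L^1$. Compactness and identifiability imply that $\sum_z u_z\delta_{\theta_z}$ converges weakly to $\sum_j w_j\delta_{\theta_j^0}$.

Let $\mathrm{Ent}$ denote Shannon entropy. Jensen's inequality gives $r\log S(u)\ge t\,\mathrm{Ent}(u)$, while $t^{-1}r\log S(w)\to\mathrm{Ent}(w)$. So $\limsup\mathrm{Ent}(u)\le\mathrm{Ent}(w)$.

Group the atoms by their nearest $\theta_j^0$. Let $\bar u_j\to w_j$ be the mass of group $j$, and give its heaviest atom the label $j$. Since $\mathrm{Ent}(u)\ge\sum_j\bar u_j\log(1/u_j)$ and $u_j\le\bar u_j$, we obtain $u_j\to w_j$. Weak convergence then gives $\theta_j\to\theta_j^0$.

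*Step 2: the bias is of order $t$.* Put
$$\delta=\sum_{j\le K_0}\big(|u_j-w_j|+|\theta_j-\theta_j^0|\big),\qquad\varepsilon=\sum_{z>K_0}u_z\le\delta .$$
Suppose that $\varepsilon>0$ along a subsequence. Then $\|\sum_{j\le K_0}u_jf_{\theta_j}-f_0\|_1\ge c\delta$ eventually, for some $c>0$. Otherwise, dividing by $\delta$ and applying Fatou's lemma would produce a nontrivial linear relation excluded by Condition 4.

The function $\chi(x)=x^{1/r}-x$ has derivative $O(t)$ on $[w_*/2,1]$, and $r\chi(x)\ge tx\log(1/x)$. By (17) and $S(u)\ge1$,
$$0\le\mathrm{KL}(f_0\|f_u)\le r\{S(w)-S(u)\}\le Ct\delta-t\varepsilon\log(1/\varepsilon).$$
Thus $\varepsilon=o(\delta)$. Pinsker's inequality gives $\frac12(c\delta-\varepsilon)^2\le Ct\delta$, so $\delta=O(t)$.

*Step 3: no other atom survives.* We have
$$\frac{f_0}{\sum_{j\le K_0}u_jf_{\theta_j}}\le1+C\delta(1+\Psi),\qquad g_G=S(u)^{-r}f_u,\qquad S(u)^r\le K_0^t .$$
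For an atom $z>K_0$, Lemma 2 with $\eta=1$ and Condition 4 yield
$$1\le v_z^tK_0^t(1+C'\delta)\le v_z^te^{C''t}.$$
Hence $v_z\ge e^{-C''}$. But $v_z=u_z^{1/r}/S(u)\le\varepsilon^{1/r}\to0$, a contradiction. ∎

**Proof of Theorem 3.** Put
$$\beta=r\eta,\qquad\beta'=\frac{\beta}{\beta-1},\qquad\varepsilon=e^{-\omega(\Delta/2)/\beta},\qquad\xi=\frac{K_0\varepsilon}{w_*},$$
with $\varepsilon=0$ if $K_0=1$. We have $K_0\le1/w_*$ and $\varepsilon\le(w_*/2)^{C/\beta}$. A large enough $C=C(\beta,\omega(\varrho_0))$ therefore ensures that
$$\beta'\xi\le\tfrac1{16},\qquad8\beta\xi<\omega(\varrho_0),\qquad2\cdot4^\beta K_0(\beta'\xi)^{\beta-1}\le1 . \tag{18}$$

Let $G\in\mathcal M$. Let $I_j$ be the set of its atoms whose nearest reference parameter is $\theta_j^0$, with ties broken arbitrarily. For $z\in I_j$, put $\omega_z=\omega(\varrho(\theta_z,\theta_j^0))$. Define
$$V_j=\sum_{z\in I_j}v_z,\qquad y_j=\Big(\sum_{z\in I_j}v_z^\beta e^{-\omega_z}\Big)^{1/\beta}\le\sum_{z\in I_j}v_ze^{-\omega_z/\beta}\le V_j . \tag{19}$$

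*Step 1: a global inequality.* Atoms outside $I_j$ are at distance at least $\Delta/2$ from $\theta_j^0$. By (7) and (4),
$$\int(g_G/f_{\theta_j^0})^\eta dP_j\le y_j^\beta+\varepsilon^\beta\le(y_j+\varepsilon)^\beta .$$
Comparison with the configuration $(w_j,\theta_j^0)_j$ gives $L(G)\ge\sum_jw_j\int\log(w_j^rf_{\theta_j^0})\,dP_j$. Jensen's inequality under each $P_j$ then gives
$$0\le\sum_jw_j\log\frac{y_j+\varepsilon}{w_j}.$$
Using $\log x\le2(\sqrt x-1)$ and $\sum_jV_j=1$, we obtain
$$\sum_j(V_j-y_j)+\sum_j\big(\sqrt{y_j+\varepsilon}-\sqrt{w_j}\big)^2\le K_0\varepsilon=\xi w_* . \tag{20}$$
In particular, $y_j\ge w_j(1-2\sqrt\xi)\ge w_j/2$.

*Step 2: one dominant atom per component.* Give the heaviest atom of $I_j$ the label $j$. From $y_j^\beta\le v_j^{\beta-1}V_j$ and Bernoulli's inequality,
$$v_j/V_j\ge(y_j/V_j)^{\beta'}\ge1-\beta'(1-y_j/V_j).$$
By (20), the atoms $z>K_0$ have total weight at most $\beta'\xi w_*$, and so $v_j\ge w_j/4$.

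Next, (19) and (20) give $v_j(1-e^{-\omega_j/\beta})\le V_j-y_j\le\xi w_*$. Thus $1-e^{-\omega_j/\beta}\le4\xi\le1/4$, and $\omega_j\le8\beta\xi<\omega(\varrho_0)$. Since $\omega$ is nondecreasing, $\varrho(\theta_j,\theta_j^0)\le\varrho_0$.

*Step 3: no other atom survives.* For an atom $z>K_0$, we have $g_{-z}\ge(w_j/4)^rf_{\theta_j}$ for each $j$. By (5) and (18),
$$v_z^{\beta-1}\int(f_{\theta_z}/g_{-z})^\eta dP\le(\beta'\xi w_*)^{\beta-1}\cdot2\cdot4^\beta\sum_jw_j^{1-\beta}\le1 .$$
This contradicts Lemma 2, so $|G|=K_0$. The last assertion follows from Theorem 1(b). ∎

Under the conclusion of Theorem 3, inequality (5) gives (11) with $\bar g=\max_jf_{\theta_j}$. For Theorems 4 and 5, it is therefore enough to verify Condition 5, the separation requirement, and the moment assumptions of Lemma 5.

**Proof of Theorem 4.** By Jensen's inequality, (6) holds for each $P_j$ with the common value $\kappa$. Applying it to shifts of the mean shows that $P_j$ is sub-Gaussian, with variance proxy $\kappa$ in model (L). So the moment assumption of Lemma 5 holds. Take
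$$\eta=(r\kappa)^{-1/2},\qquad\beta=r\eta=\frac1{\eta\kappa}=\sqrt{r/\kappa}>1 .$$

(a) Translate so that $\theta_j^0=0$, and put $\lambda=1/\beta$. Sub-Gaussianity gives
$$\log\int(f_\theta/f_{\theta'})^\eta dP_j\le\frac\eta2\big(\lambda|\theta-\theta'|^2-|\theta|^2+|\theta'|^2\big)\le\frac{\eta|\theta'|^2}{2(1-\lambda)} .$$
The first bound at $\theta'=0$ gives (4) with $\omega(s)=\lambda(1-\lambda)s^2/(2\kappa)$. The second gives (5) with $\varrho_0^2=(1-\lambda)/\eta$. Since $\omega(\varrho_0)=(1-\lambda)^2/2$ depends only on $r/\kappa$, Theorem 3 proves (a).

(b) By affine invariance, assume that $\phi=f_{\theta_j^0}$ is the standard Gaussian. Combining (13), (14) and (15),
$$\log\int(f_\theta/f_{\theta'})^\eta dP_j\le\eta\sup_N\big\{\mathrm{KL}(N\|f_{\theta'})-\mathrm{KL}(N\|f_\theta)-\beta\,\mathrm{KL}(N\|\phi)\big\}, \tag{21}$$
where $N$ ranges over Gaussians. Put $c=\min(1,\beta-1)$.

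For $\theta'=\theta_j^0$, the expression in braces is at most $-c\{\mathrm{KL}(N\|f_\theta)+\mathrm{KL}(N\|\phi)\}$. By (16), convexity of $\psi$ and the triangle inequality, this is at most $-c\,\psi(\varrho(\theta,\theta_j^0)/2)$. Thus (4) holds with $\omega(s)=\eta c\,\psi(s/2)$.

For (5), take $\varrho_0=\log(1+c/2)$ and let $\varrho(\theta',\theta_j^0)\le\varrho_0$. Then $E=M_{\theta'}^{-1}-I$ satisfies $\|E\|_F\le e^{\varrho_0}-1=c/2$. If $M$ is the matrix associated with $N$, then
$$2\{\mathrm{KL}(N\|f_{\theta'})-\mathrm{KL}(N\|\phi)\}=\operatorname{tr}(EM)-\log\det(I+E).$$
Applying $\operatorname{tr}(S-I)\ge\log\det S$ to $S=(I-E/c)^{1/2}M(I-E/c)^{1/2}$ gives
$$\operatorname{tr}(EM)\le2c\,\mathrm{KL}(N\|\phi)-c\log\det(I-E/c).$$
Since $-\log(1-x)\le x+x^2$ for $|x|\le1/2$, the two determinant terms add up to at most $(1+1/c)\|E\|_F^2\le c/2$. Therefore
$$\mathrm{KL}(N\|f_{\theta'})\le(1+c)\,\mathrm{KL}(N\|\phi)+c/4 .$$
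The right side of (21) is then at most $1/4$, which proves (5).

Finally, $\omega(\Delta/2)\ge\eta c(\Delta/4-1)$, and no constant involves $d$. Theorem 3 proves (b). ∎

**Proof of Proposition 2.** For (a), centre $Q$. The integral in (6) is at most $\exp\{|\theta|^2(\sigma^2-\kappa)/(2\kappa^2)\}$, which gives the claim. The first two claims of (b) follow directly from (6).

For the rest, standardize $Q$ and verify (15). Let $Q'$ have mean $m$ and covariance eigenvalues $\lambda_i$, and put $J=\mathrm{KL}(Q'\|Q)$. With $\phi$ the standard Gaussian,
$$2\,\mathrm{KL}(N\|\phi)=|m|^2+\sum_i(\lambda_i-1-\log\lambda_i).$$

Consider a subspace spanned by $k$ of the eigenvectors, on which the marginal density of $Q$ is at most $b^k$. Put $a=2\pi eb^2$. Data processing and the maximum entropy property of Gaussians give
$$\sum_i\log\frac1{a\lambda_i}\le2J, \tag{22}$$
where the sum runs over those $k$ eigenvectors.

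*Part (c).* Apply (22) to the eigenvalues below $1/a$, so that $\sum_i\log_+\{1/(a\lambda_i)\}\le2J$. Applying the Cauchy–Schwarz inequality to any coupling in each eigendirection, as in Gelbrich (1990), gives
$$|m|^2+\sum_i(\sqrt{\lambda_i}-1)^2\le W_2(Q',Q)^2\le2cJ .$$
For $\lambda\ge1/4$, we have $\lambda-1-\log\lambda\le3(\sqrt\lambda-1)^2$. For $\lambda<1/4$,
$$\lambda-1-\log\lambda\le\log_+\frac1{a\lambda}+4(\log a)(\sqrt\lambda-1)^2 .$$
Summing gives $\mathrm{KL}(N\|\phi)\le\{1+c(3+4\log a)\}J$.

*Part (b).* Constants may now depend on $Q$. Let $\tilde x=(x^\top,1)^\top$ and $M=\int\tilde x\tilde x^\top dQ'$. Under $Q$, each entry of $\tilde x\tilde x^\top-I$ is centred and has a finite moment generating function near zero. So (13) gives $\|M-I\|_F\le C\sqrt J\le1/2$ when $J$ is below some $J_0>0$. In that case, $2\,\mathrm{KL}(N\|\phi)\le\|M-I\|_F^2\le C^2J$.

For $J\ge J_0$, (13) gives $\int|x|^2dQ'\le C(1+J)$, and (22) with $k=d$ gives $-\sum_i\log\lambda_i\le2J+C$. Hence $\mathrm{KL}(N\|\phi)\le C'J$ in this case too. ∎

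**Proof of Proposition 3.** (a) The case $r>\sigma^2$ follows from Theorem 4(a) and Proposition 2(a).

Let $r<\sigma^2$, and suppose that a maximizer $G$ has finitely many atoms. Let $S$ be the unit ball around a distant point $\theta$. Then
$$v:=P(S)=e^{-|\theta|^2/(2\sigma^2)+O(|\theta|)},\qquad g_G\le e^{-|\theta|^2/2+O(|\theta|)}\ \text{ on }S .$$
Multiply the weights of $G$ by $1-v$ and add the atom $(v,\theta)$. The new function $g$ is at least $(1-v)^rg_G$ outside $S$, and at least $v^rf_\theta$ on $S$. So $L$ increases by at least
$$r\log(1-v)+v\big\{\tfrac12(1-r/\sigma^2)|\theta|^2-O(|\theta|)\big\},$$
which is positive for large $|\theta|$. Every maximizer is therefore infinite, and Theorem 1(a) applies by Lemma 5.

(b) Take $P=(1-w)\delta_0+w\delta_\mu$ with $|\mu|^2=\kappa\log(1/w)$. Each point mass has index one. By the Bernoulli bound of Appendix B and Proposition 2(a), $P$ itself has index at most $\kappa$. ∎

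**Proof of Theorem 5.** Fix one shape $Q$, with $\int|x|^a\,dQ<\infty$. Write $f=f_{(0,I)}$, and choose $\eta_0\in(0,1/4]$ with $4\eta_0(\nu+d)\le a$.

*Step 1: behaviour at infinity.* By the Cauchy–Schwarz inequality, $(f_\theta/f)^{\eta_0}$ is bounded in $L^2(Q)$. By Step 2 of Lemma 5, it tends to zero in probability as $\theta$ leaves every compact set. Hence
$$J(\theta):=\int(f_\theta/f)^{\eta_0}dQ\to0 .$$
Jensen's inequality shows that $\ell(\theta)=\int\log(f_\theta/f)\,dQ$ tends to $-\infty$, so $\ell$ has a maximizer. The hypotheses are affine invariant, and we may assume that this maximizer is $(0,I)$.

*Step 2: curvature.* We use the dimension-raising device of Kent and Tyler (1991). With $\tilde x=(x^\top,1)^\top$,
$$f_\theta(x)\propto(\det M_\theta)^{-1/2}\big(\nu-1+\tilde x^\top M_\theta^{-1}\tilde x\big)^{-(\nu+d)/2}.$$
This gives $\|\log f_\theta-\log f_{\theta'}\|_\infty\le C_1\varrho(\theta,\theta')$ for a constant $C_1$. It also extends $\ell$ to all positive definite matrices of size $d+1$.

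The gradient of $\ell$ at $I$ is $\frac12(\int h\,\tilde x\tilde x^\top dQ-I)$, where $h=(\nu+d)/(\nu+|x|^2)$. By optimality, all its entries vanish except possibly the last diagonal one. That entry vanishes too, because $\nu h+h|x|^2=\nu+d$ and $\int h|x|^2dQ=d$.

Let $S$ be symmetric with $\|S\|_F=1$ and eigenvalues $s_i$. Let $y_i$ be the coordinates of $\tilde x$ in its eigenbasis, which are almost surely nonzero. Up to an affine function of $t$,
$$\ell(e^{tS})=-\frac{\nu+d}2\int\log\Big(\nu-1+\sum_iy_i^2e^{-ts_i}\Big)dQ .$$
Since $\nu>1$, the second derivative in $t$ is strictly negative. It is also continuous in $(t,S)$. Write $\varrho=\varrho(\theta,(0,I))$, so that $M_\theta=e^{\varrho S}$ for some such $S$. For each $R$ there is then $c_R>0$ with
$$\ell(\theta)\le-c_R\varrho^2\quad\text{when }\varrho\le R.$$
In particular, $\theta(Q)$ is unique and affine equivariant.

*Step 3: Condition 5.* Choose $R$ so that $J\le1/2$ when $\varrho\ge R$. Let $\eta\le\min\{\eta_0,\,1/(C_1R),\,c_R/(2C_1^2)\}$. Using $e^x\le1+x+x^2$ for $|x|\le1$ in the first case, and Jensen's inequality in the second,
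$$\int(f_\theta/f)^\eta dQ\le\begin{cases}1-\eta c_R\varrho^2/2,&\varrho\le R,\\ J(\theta)^{\eta/\eta_0},&\varrho\ge R.\end{cases}$$
So (4) holds with a nondecreasing $\omega$ that is positive on $(0,\infty)$ and tends to infinity. The Lipschitz bound of Step 2 gives (5) with $\varrho_0=(\log2)/C_1$.

Take one $\eta$ valid for all the $Q_j$, the minimum of their functions $\omega$, and $r_0=1/\eta$. Inequalities (4) and (5) are affine invariant, so they hold for the $P_j$. Also $(\nu+d)\eta$ is below the available moment order, as Lemma 5 requires. Theorem 3 applies once $\omega(\Delta_0/2)\ge C\log(2/w_*)$. ∎
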